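\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\dk}{\,\bar d k}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\large\bf The Variational Principle for the Full Pair Boson Hamiltonian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We prove a variational formula for the free energy and the pressure of the \textit{Pair Boson Hamiltonian} with momentum dependent forward, exchange and pairing interactions of any sign and rank. It applies to the model of an integrable, lower regular pair potential at all temperatures and densities. For repulsive potentials it reduces at low density to the Bogoliubov free energy functional. For constant couplings we obtain the two-parameter formula of Pul\'e and Zagrebnov under an essentially optimal decay condition. When their pairing is repulsive we find the first finite-size correction and show that exactly half of the condensate leaves the zero mode.\\
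{\bf AMS:} 82B10, 82B21, 82B26, 81V70
\end{abstract}

\noindent{\bf Contents}\\
1. Introduction\\
2. Stability\\
3. The First Approximation\\
4. The Second Approximation\\
5. Pair Potentials\\
6. Constant Couplings\\
7. Discussion\\
Appendix: A Riemann Sum\\
References

\section{Introduction}

Keep in the interaction of a Bose gas only forward scattering, exchange scattering and the scattering of pairs with opposite momenta. The result is the \textit{Pair Boson Hamiltonian} (PBH) of Zubarev and Tserkovnikov \cite{ZT} and of Girardeau and Arnowitt \cite{GA}. It was argued early on that its thermodynamics is that of a self-consistent quadratic Hamiltonian \cite{ZT,We,Lu}; see \cite[Appendix A]{LSSY} and \cite{Za} for reviews.

Pul\'e and Zagrebnov conjectured in \cite{PZ93} a variational formula for the pressure in terms of a density measure and a pair measure. In \cite{PZ07} they used the Approximating Hamiltonian Method to prove a two-parameter formula in a special case: the density interaction is constant, the pairing kernel has rank one and decays fast, and the model is superstable. To our knowledge this is still the most general rigorous result with attractive pairing. It does not cover the PBH of a pair potential. Diagonal models, which have no pairing, were solved by large deviations \cite{BLP,DLP}. General mean-field interactions are understood when the operators involved are bounded \cite{RW,BP}.

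In this paper we solve the PBH with general kernels. We need no restriction on sign or rank, and in the canonical ensemble no stability assumption.

Let $\Lambda\subset\RR^\nu$, $\nu\ge1$, be a periodic cube of side $L$ and volume $V$, and let $\Lambda^*=(2\pi/L)\mathbb Z^\nu$. We put $\eps(k)=|k|^2$, $N_k=a_k^*a_k$, $A_k=a_ka_{-k}$, $N_\Lambda=\sum N_k$, $T_\Lambda=\sum\eps(k)N_k$ and
\begin{equation}\label{H}
H_\Lambda=T_\Lambda+\frac1{2V}\sum_{k,k'\in\Lambda^*}\Big\{W(k,k')\,a_k^*a_{k'}^*a_{k'}a_k+U(k,k')\,A_k^*A_{k'}\Big\}.
\end{equation}
The kernels are defined on $\RR^\nu\times\RR^\nu$ and satisfy the following conditions.

\medskip
\noindent{\bf (A)} $W$ is real and symmetric, and $U(k,k')=U_+(k,k')-U_-(k,k')+\hat\chi(k-k')$. Here $\hat\chi(k)=\int e^{-ikx}\chi(dx)$ for a finite positive even measure $\chi$, the kernels $U_\pm$ are positive semi-definite, and $|W|,|U_\pm|\le K<\infty$. Let $\eta_\Lambda(R)$ be the least number such that
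\begin{equation}\label{eta}
\frac1V\sum_{|k|,|k'|>R}U_\pm(k,k')\bar y_ky_{k'}\le\eta_\Lambda(R)\sum_{|k|>R}\eps(k)|y_k|^2
\end{equation}
for all finitely supported $y$. Then $\eta(R):=\limsup_\Lambda\eta_\Lambda(R)\to0$ as $R\to\infty$.

\medskip
\noindent{\bf (B)} $U_\pm$ are continuous, and
\[
W(k,k')=W_0(k,k')+W_1(k)\one_{k=k'}+W_2(k)\one_{k=-k'}+w\one_{k=k'=0}
\]
with $W_0,W_1,W_2$ bounded and continuous and $w\in\RR$.

\medskip
The discontinuous terms in (B) are needed for the PBH of a potential. For $0<\beta\le\infty$ the free energy and the pressure are
\[
f_\Lambda(N)=\frac1V\inf_\Gamma\Big\{\Tr\Gamma H_\Lambda-\frac1\beta S(\Gamma)\Big\},\qquad
p_\Lambda(\mu)=\frac1{\beta V}\ln\sum_{N\ge0}e^{\beta(\mu N-Vf_\Lambda(N))}.
\]
Here $S$ is the von Neumann entropy, and $\Gamma$ runs over $N$-particle density matrices which occupy finitely many modes. For $\beta=\infty$ the pressure is $\sup_N(\mu N/V-f_\Lambda(N))$. Whenever the form (\ref{H}) is closable, the min-max principle shows that these are the usual trace formulas for its Friedrichs extension.

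We now define the variational problem. Write $\bar dk=d^\nu k/(2\pi)^\nu$. A \textit{triple} $\omega=(\gamma,\alpha,z)$ consists of a finitely supported function $z:\RR^\nu\to\mathbb C$ and of bounded measurable functions $\gamma\ge0$ and $\alpha$ of bounded support, with
\begin{equation}\label{constr}
\alpha(k)=\alpha(-k),\qquad|\alpha(k)|^2\le\gamma(k)\big(1+\gamma(-k)\big).
\end{equation}
The $z_k$ are the amplitudes of the macroscopically occupied modes. The density measure and the pair measure of $\omega$ are
\[
m=\gamma\dk+\sum_k|z_k|^2\delta_k,\qquad n=\alpha\dk+\sum_kz_kz_{-k}\delta_k .
\]
Its density, kinetic energy and entropy are $\rho(\omega)=m(\RR^\nu)$, $\tau(\omega)=\int\eps\,dm$ and $s(\omega)=\int g(r(k))\dk$, where $g(r)=(1+r)\ln(1+r)-r\ln r$ and
\[
2r(k)=\big\{(\gamma(k)+\gamma(-k)+1)^2-4|\alpha(k)|^2\big\}^{1/2}+\gamma(k)-\gamma(-k)-1 .
\]
Finally,
\begin{equation}\label{F}
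F(\omega)=\tau(\omega)-\frac{s(\omega)}\beta+\frac12\iint W\,dm\,dm+\frac12\iint U(k,k')\,\bar n(dk)\,n(dk').
\end{equation}
Our \textit{main result} is the following.

\begin{theorem}\label{main}
Assume (A) and (B), and let $0<\beta\le\infty$.

(i) If $N/V\to\rho>0$, then
\[
\lim_\Lambda f_\Lambda(N)=f(\rho):=\inf\{F(\omega):\rho(\omega)=\rho\}.
\]

(ii) If $\limsup_\Lambda p_\Lambda(\mu')<\infty$ for some $\mu'>\mu$, then
\[
\lim_\Lambda p_\Lambda(\mu)=\sup_\omega\{\mu\rho(\omega)-F(\omega)\}.
\]
\end{theorem}

For a superstable model the hypothesis of (ii) holds for every $\mu$. For continuous $W$ the supremum can be taken over pairs of measures, which is the form of the principle proposed in \cite{PZ93}; see Section \ref{disc}.

The PBH of an even pair potential $\phi$ is
\begin{align}
H^\phi_\Lambda=T_\Lambda+\frac{\hat\phi(0)}{2V}N_\Lambda(N_\Lambda-1)&+\frac1{2V}\sum_{k\ne k'}\hat\phi(k-k')N_kN_{k'}\nonumber\\
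&+\frac1{2V}\sum_{k\ne\pm k'}\hat\phi(k-k')A_k^*A_{k'}.\label{Hphi}
\end{align}
Since $A_k^*A_{\pm k}=N_kN_{-k}$ for $k\neq0$, this is (\ref{H}) with $U=\hat\phi(k-k')$ and
\begin{equation}\label{Wphi}
W=\hat\phi(0)+\hat\phi(k-k')-\hat\phi(0)\one_{k=k'}-\big(\hat\phi(0)+\hat\phi(2k)\big)\one_{k=-k'}+\hat\phi(0)\one_{k=k'=0}.
\end{equation}
Let $f^B(\rho)$ be the infimum of $F$ over the triples of density $\rho$ whose $z$ is supported at $k=0$. On such triples, with $\gamma$ even and $\alpha,z_0$ real, $F$ is the \textit{Bogoliubov free energy functional}. It was introduced as a variational approximation by Critchley and Solomon \cite{CS} and analysed by Napi\'orkowski, Reuvers and Solovej \cite{NRS}.

\begin{theorem}\label{pot}
Let $\phi=\chi-\phi_-$, where $\chi$ is a finite positive even measure and $\phi_-\ge0$ is an even function with $\sup_{L\ge1}\sup_x\sum_{j\in\mathbb Z^\nu}\phi_-(x+Lj)<\infty$. Let $0<\beta\le\infty$.

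(i) Theorem \ref{main} applies to $H_\Lambda^\phi$. If the untruncated periodic Hamiltonian is superstable, its part (ii) holds for all $\mu$.

(ii) Let $\phi\ge0$ and $\mm_j=\int|x|^j\phi(dx)$. If $3\rho(\mm_0\mm_4)^{1/2}\le1$, then $f(\rho)=f^B(\rho)$.

(iii) If $\phi\ge0$ is a bounded function and $\hat\phi(k)\le-\frac45\hat\phi(0)<0$ for some $k$, then $f(\rho)<f^B(\rho)$ for all large $\rho$.
\end{theorem}

The condition on $\phi_-$ holds if $\phi_-$ has a bounded, integrable, radially decreasing majorant, which is the usual lower regularity. Part (iii) shows that the amplitudes $z_k$ with $k\ne0$ cannot be left out of Theorem \ref{main}.

The model of \cite{PZ07} is
\begin{equation}\label{Hl}
H_\Lambda=T_\Lambda-\frac u{2V}Q^*Q+\frac v{2V}N_\Lambda^2,\qquad Q=\sum_k\lambda(k)A_k .
\end{equation}
We take $v>0$, $\beta<\infty$, and $\lambda$ even and locally Riemann integrable with $|\lambda|\le\lambda(0)=1$. For $q\ge0$ put
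\[
\xi=\eps(k)-\mu+v\rho,\qquad\Delta=|u|q|\lambda(k)|,\qquad E=(\xi^2-\Delta^2)^{1/2},\qquad\sigma=v\rho-\mu-|u|q,
\]
and for $\sigma\ge0$ put
\[
\Pi(\xi,\Delta)=-\frac1\beta\ln(1-e^{-\beta E})+\frac{\xi-E}2,\qquad
p^{(2)}(q,\rho)=\int\Pi\dk-\frac{uq^2}2+\frac{v\rho^2}2 .
\]
Our decay condition is
\begin{equation}\label{decay}
\lim_{R\to\infty}\limsup_\Lambda\frac1V\sum_{|k|>R}\frac{|\lambda(k)|^2}{\eps(k)}=0 .
\end{equation}

\begin{theorem}\label{const}
(i) Let $u>0$ and assume (\ref{decay}). If $v>u$, or more generally if $\limsup_\Lambda p_\Lambda(\mu')<\infty$ for some $\mu'>\mu$, then
\[
\lim_\Lambda p_\Lambda(\mu)=\sup_{q\ge0}\ \inf_{\rho\ge0:\,\sigma\ge0}p^{(2)}(q,\rho).
\]

(ii) If $u>0$ and $\int|\lambda|^2(1+\eps)^{-1}\dk=\infty$, then $p_\Lambda(\mu)\to\infty$ for all $\mu$.

(iii) If $u\le0$, then without any decay condition $p_\Lambda(\mu)$ tends to the mean-field pressure $p^{MF}=\inf_{\rho\ge0:\,\sigma\ge0}p^{(2)}(0,\rho)$.
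\end{theorem}

The formulas in (i) and (iii) are those of \cite{PZ07}, where $\lambda$ has to decay like $|k|^{-\max(\nu,\nu/2+1)-\delta}$. Here $|k|^{1-\nu/2-\delta}$ is enough. For $\nu=3$ the exponent $3$ becomes $1/2$, and for $\nu=1$ no decay is needed. If $|\lambda|$ is radially non-increasing, (\ref{decay}) fails exactly when (ii) applies, so it is optimal.

It is left open in \cite[Section 5]{PZ07} whether for $u<0$ the model also has the same condensate as the mean-field gas. In that gas the whole condensate is in the zero mode \cite{BLS}. We answer the question by computing the next term in the pressure. Let $\rho_c=\int(e^{\beta\eps}-1)^{-1}\dk$.

\begin{theorem}\label{rep}
Let $\nu\ge3$ and $u<0$. Let $\lambda$ satisfy (\ref{decay}) and be continuous at $0$. If $\rho_0:=\mu/v-\rho_c>0$, then
\[
p_\Lambda(\mu)=p^{MF}-\frac{2\pi^2\rho_0}{L^2}+o(L^{-2}),
\]
and in the grand-canonical Gibbs state
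\[
\lim_\Lambda\frac{\av{N_0}}V=\lim_\Lambda\frac1V\sum_{|k|=2\pi/L}\av{N_k}=\frac{\rho_0}2 .
\]
\end{theorem}

The proof of Theorem \ref{main} has two steps. The \textit{first approximation} replaces the quantum problem by the functional (\ref{F}) on the lattice $\Lambda^*$. For this we split off a small fraction of every mode and measure it in coherent states. The measurement costs little entropy and only rescales the energy. Given its outcome, all the $N_k$ and $A_k$ are almost uncorrelated. No source terms or commutator bounds are needed. The \textit{second approximation} passes from the lattice to $\RR^\nu$.

The idea of removing correlations by conditioning, at a small cost in entropy, is taken from \cite{BH,El}. Coherent-state measurements are familiar from the bosonic de Finetti theorem \cite{LNR} and from the $c$-number substitution \cite{Gi,LSY}.

Section \ref{stab} contains a priori bounds, and Sections \ref{first} and \ref{second} the two approximations. Theorem \ref{pot} is proved in Section \ref{secpot}, and Theorems \ref{const} and \ref{rep} in Section \ref{secconst}. Section \ref{disc} contains comments and open questions.

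\section{Stability}\label{stab}

From now on $\Lambda$ is large and constants $C$ do not depend on $\Lambda$. We put $B_R=\{k\in\Lambda^*:|k|\le R\}$. A set $B$ is \textit{symmetric} if $B=-B$. All states in Sections \ref{stab} and \ref{first} occupy finitely many modes and have finite moments of $N_\Lambda$. For a state we write $\tau=\av{T_\Lambda}/V$ and $\rho=\av{N_\Lambda}/V$.

A \textit{lattice triple} consists of finitely supported $\gamma,\alpha,z$ on $\Lambda^*$ satisfying (\ref{constr}). For it, $m,n,\rho,\tau,s,F$ are defined as before, with $\bar dk$ replaced by $V^{-1}\sum_{k\in\Lambda^*}\delta_k$.

The conditions (\ref{constr}) at $k$ and $-k$ define a convex set of values $(\gamma(k),\gamma(-k),\alpha(k))$. On this set $r(k)$ is concave and $0\le r(k)\le\gamma(k)$. Since $g$ is concave and increasing, $s$ is concave in $(\gamma,\alpha)$.

\begin{lemma}\label{entropy}
(i) For any state $\Gamma$ the numbers
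\[
z_k=V^{-1/2}\av{a_k},\qquad\gamma_k=\av{N_k}-V|z_k|^2,\qquad\alpha_k=\av{A_k}-Vz_kz_{-k}
\]
form a lattice triple $\omega$, and $S(\Gamma)\le Vs(\omega)$. Every lattice triple arises, with equality, from a Gaussian state which is a product over the sets $\{k,-k\}$.

(ii) There is a finite function $\Phi$ with $\Phi(\vartheta)\to0$ as $\vartheta\to\infty$ such that $s\le\vartheta(\tau+\rho)+\Phi(\vartheta)$ for all triples, all lattice triples and all $\vartheta>0$.
\end{lemma}

\begin{proof}
(i) Condition (\ref{constr}) is the Cauchy--Schwarz inequality. A displacement removes $z$. A Bogoliubov transformation mixing $k$ and $-k$ then removes $\alpha_k$ and leaves the mean occupation numbers $r(\pm k)$. The entropy is subadditive, and a mode with mean occupation $r$ has entropy at most $g(r)$, with equality for a thermal state.

(ii) Use $g(r)\le g(\gamma)\le x\gamma-\ln(1-e^{-x})$ with $x=\vartheta(1+\eps(k))$.
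\end{proof}

For a positive semi-definite kernel $P$, a family of operators $X_k$ and a complex measure $n$, we use the seminorms
\[
\|X\|_P^2=V^{-2}\sum_{k,k'}P(k,k')\av{X_k^*X_{k'}},\qquad\|n\|_P^2=\iint P\,d\bar n\,dn .
\]

\begin{lemma}\label{pair}
Let $|P|\le K$ and let $B\subset\Lambda^*$ be symmetric. Suppose that $h\ge0$ satisfies $V^{-1}\sum_{k,k'\in B}P(k,k')\bar y_ky_{k'}\le\sum_{k\in B}h(k)|y_k|^2$ for all $y$. Then for $J>4$, with $N_B=\sum_{k\in B}N_k$,
\[
\|\one_BA\|_P\le\Big(\frac JV\sum_{k\in B}h(k)\av{N_k}\Big)^{1/2}+\Big(\frac{KJ}{J-4}\,\frac{\av{N_B^2}}{V^2}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $M_k=N_k+N_{-k}$, $A_k'=A_k\one_{M_k\le J}$ and $A_k''=A_k-A_k'$. We have $A_k'^*A_k'\le JN_k$. The hypothesis also holds for vector-valued $y$, so the first term on the right bounds $\|\one_BA'\|_P$.

Next, $A_k''=M_k^{1/2}G_kM_k^{1/2}$, where $G_k$ is a weighted shift in the occupation number basis. On a vector with $M_k=M>J$ its squared weight is at most $M/(4(M-2))$ for $k\ne0$, and equals $(M-2)/(4(M-4))$ for $k=0$. Thus $\|G_k\|^2\le J/(4(J-4))$. For $k'\ne\pm k$ the operators act on different factors, so
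\[
|\av{A_k''^*A_{k'}''}|\le\frac J{4(J-4)}\av{M_kM_{k'}}.
\]
This also holds for $k'=\pm k$, because $A_k^*A_k\le M_k^2/4$. Summing and using $\sum_{k\in B}M_k=2N_B$ gives the second term.
\end{proof}

Take $J=8$. For $B=B_R$ we may use $h=K|B_R|/V$, which gives
\begin{equation}\label{low}
\|\one_{B_R}A\|^2_{U_\pm}\le C_R\big(1+\av{N_\Lambda^2}/V^2\big).
\end{equation}
Outside $B_R$ we use $h=\eta_\Lambda(R)\eps$ and $N_B\le T_\Lambda/R^2$. For states with at most $\bar\rho V$ particles this gives
\begin{equation}\label{tail}
\|\one_{|k|>R}A\|^2_{U_\pm}\le\delta_\Lambda(R)\,\tau,\qquad\delta_\Lambda(R):=16\eta_\Lambda(R)+8K\bar\rho R^{-2}.
\end{equation}

Lattice triples with $\rho\le\bar\rho$ satisfy similar bounds. For symmetric $B\subset\{|k|>R\}$,
\begin{equation}\label{tail2}
|n|(\{|k|\le R\})\le C_R,\qquad\|\one_Bn\|^2_{U_\pm}\le\delta_\Lambda(R)\,\tau .
\end{equation}
The first bound follows from $2|\alpha(k)|\le\gamma(k)+\gamma(-k)+1$. For the second, note that $|\alpha(k)|^2\le2\gamma(k)$ where $\gamma(k)+\gamma(-k)\le1$, and apply (\ref{eta}) to this part of $\one_Bn$. The remaining part, including $z$, has total variation at most $2m(B)\le2\min(\bar\rho,\tau/R^2)$.

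By taking Riemann sums, (\ref{eta}) passes to integrals with the constant $\eta(R)$. So (\ref{tail2}) also holds for triples, with $\delta(R)=\limsup_\Lambda\delta_\Lambda(R)$.

The terms with $U_+$ and $\hat\chi$ are non-negative, and the $W$ term contributes at most $K\bar\rho^2/2$ in modulus per unit volume. Choose $R$ large and use Lemma \ref{entropy}(ii) with $\vartheta$ small. Then, per unit volume,
\begin{equation}\label{coer}
\text{interaction energy}\ \ge-C-\tau/4,\qquad\text{free energy}\ \ge\tau/2-C .
\end{equation}
This holds for states with at most $\bar\rho V$ particles, and for triples and lattice triples with $\rho\le\bar\rho$.

\section{The First Approximation}\label{first}

Condition (B) is not used in this section.

Let $\Gamma_{12}$ be a bipartite state with finite marginal entropies. Let $\Gamma_\zeta$ be the state of the first part conditioned on the outcome $\zeta$ of a measurement on the second, and let $\EE$ denote the average over $\zeta$. Relative entropy does not increase under quantum channels \cite{Li,Uh}, so the measurement does not increase the mutual information:
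\[
S(\Gamma_1)-\EE S(\Gamma_\zeta)\le S(\Gamma_1)+S(\Gamma_2)-S(\Gamma_{12}).
\]
In other words,
\begin{equation}\label{dp}
\EE S(\Gamma_\zeta)\ge S(\Gamma_{12})-S(\Gamma_2).
\end{equation}

\begin{proposition}\label{lower}
Assume (A) and let $N\le\bar\rho V$. There are lattice triples $\omega_\Lambda$ with $\tau(\omega_\Lambda)\le C$ and
\[
F(\omega_\Lambda)\le f_\Lambda(N)+o(1),\qquad0\le N/V-\rho(\omega_\Lambda)\to0,\qquad\max_k\gamma_k/V\to0 .
\]
\end{proposition}

\begin{proof}
Putting all particles in the zero mode shows that $f_\Lambda(N)\le C$. Choose an $N$-particle state $\Gamma$ whose free energy density is within $1/V$ of $f_\Lambda(N)$. By (\ref{coer}) it has $\tau\le C$. Put
\[
t=V^{-1/8},\qquad R=V^{1/(16\nu)}.
\]
Then $|B_R|\le CV^{17/16}$. Since $\eta_\Lambda$ is non-increasing in $R$, we also have $\delta_\Lambda(R)\to0$. We work with a finite symmetric set of modes which contains $B_R$ and carries $\Gamma$.

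\textit{Step 1: the measurement.} To each mode $a_k$ add two boson modes $o_k,\tilde o_k$ in the vacuum state, and put
\[
b_k=\sqrt{1-t}\,a_k+\sqrt t\,o_k,\qquad c_k=\sqrt t\,a_k-\sqrt{1-t}\,o_k,\qquad\zeta_k=c_k+\tilde o_k^* .
\]
The $b_k$ and $c_k$ are two commuting families of boson modes. The $\zeta_k$ are commuting normal operators, and they commute with all $b_k,b_k^*$. Their joint measurement is the coherent-state measurement on the $c$-modes.

Let $\Gamma_\zeta$ be the conditional state of the $b$-modes. It has at most $N$ particles. We regard it as a state of the original system, write $\av\cdot_\zeta$ for its expectation, and denote its lattice triple by $\omega_\zeta$.

The expectation of a normally ordered monomial of degree $2j$ in the $b$-modes is $(1-t)^j$ times its expectation in $\Gamma$. Hence $\EE\rho(\omega_\zeta)=(1-t)N/V$ and $\EE\tau(\omega_\zeta)\le C$. By (\ref{coer}),
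\begin{equation}\label{en}
\EE\av{H_\Lambda}_\zeta=(1-t)\av{T_\Lambda}_\Gamma+(1-t)^2\av{H_\Lambda-T_\Lambda}_\Gamma\le\av{H_\Lambda}_\Gamma+CtV .
\end{equation}
The joint state of the $b$- and $c$-modes has entropy $S(\Gamma)$. The $c$-modes have $\tau+\rho\le Ct$. By Lemma \ref{entropy} with $\vartheta=t^{-1/2}$ their entropy is $o(V)$. So (\ref{dp}) gives
\begin{equation}\label{ent}
V\,\EE s(\omega_\zeta)\ge\EE S(\Gamma_\zeta)\ge S(\Gamma)-o(V).
\end{equation}

\textit{Step 2: the conditional covariances.} For $X=N$ or $X=A$ define the positive semi-definite matrix
\[
C^X_{kk'}=\EE\Big[\av{X_k^*X_{k'}}_\zeta-\overline{\av{X_k}}_\zeta\av{X_{k'}}_\zeta\Big].
\]
Put $\kappa=((1-t)/t)^{1/2}$ and
\[
y_k=\kappa\zeta_k=\sqrt{1-t}\,a_k-\kappa\sqrt{1-t}\,o_k+\kappa\tilde o_k^* .
\]
We estimate $X_k$ from the outcome, and denote the error by
\[
Z_k=b_k^*b_k-(y_k^*y_k-\kappa^2)\quad(X=N),\qquad Z_k=b_kb_{-k}-y_ky_{-k}\quad(X=A).
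\]
In each state $\Gamma_\zeta$, a variance is at most the mean square deviation from any constant. Therefore $C^X\le(\av{Z_k^*Z_{k'}})_{k,k'}$ as matrices.

The terms of $Z_k$ which are quadratic in the $a$-modes cancel, and the other coefficients are $O(1/t)$. Hence
\[
\av{Z_k^*Z_k}\le Ct^{-2}(1+\av{N_k+N_{-k}}_\Gamma).
\]
Moreover, the partial expectation of $Z_k$ in the vacuum of $o_{\pm k},\tilde o_{\pm k}$ is zero. Thus $\av{Z_k^*Z_{k'}}=0$ unless $k'=\pm k$. It follows that $0\le C^X\le D$, where $D$ is diagonal with $D_k=Ct^{-2}(1+\av{N_k+N_{-k}}_\Gamma)$.

On $B_R$ write $C^X=D^{1/2}GD^{1/2}$ with $0\le G\le1$. The Hilbert--Schmidt norm of $G$ is at most $|B_R|^{1/2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cov}
\sum_{k,k'\in B_R}|C^X_{kk'}|\le|B_R|^{1/2}\sum_{k\in B_R}D_k\le CV^{59/32}=o(V^2).
\end{equation}

For $X=N$ we have $|C^N_{kk'}|\le\EE[\av{N_kN_{k'}}_\zeta+\av{N_k}_\zeta\av{N_{k'}}_\zeta]$. So the entries with an index outside $B_R$ sum in modulus to at most $4N\av{T_\Lambda}_\Gamma/R^2=o(V^2)$. Hence $\sum WC^N=o(V^2)$.

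For $X=A$ the sums of $C^A$ against $U_+$ and $\hat\chi$ are non-negative. By the triangle inequality, (\ref{cov}) and (\ref{tail}),
\[
V^{-2}\sum_{k,k'}U_-(k,k')C^A_{kk'}\le o(1)+2\delta_\Lambda(R)\,\EE\tau(\omega_\zeta)=o(1).
\]

The difference between $\EE\av{H_\Lambda}_\zeta/V$ and the mean of the energy terms in $F(\omega_\zeta)$ is $(2V^2)^{-1}\sum(WC^N+UC^A)$, up to $O(1/V)$ from normal ordering. With (\ref{en}) and (\ref{ent}) we conclude that
\[
\EE F(\omega_\zeta)\le f_\Lambda(N)+o(1).
\]

\textit{Step 3: choice of an outcome.} The operator $d_k=b_k-y_k=t^{-1/2}o_k-\kappa\tilde o_k^*$ involves only the auxiliary modes. The triple $\omega_\zeta$ has $\gamma_k\le\av{d_k^*d_k}_\zeta$, so $\EE\gamma_k^2\le\av{(d_k^*d_k)^2}\le Ct^{-2}$. Outside $B_R$ we have $\gamma_k\le V\tau(\omega_\zeta)/R^2$. Thus
\[
\EE\max_k\gamma_k\le Ct^{-1}|B_R|^{1/2}+CV/R^2=o(V).
\]
The non-negative variable $\Theta=N/V-\rho(\omega_\zeta)+\max_k\gamma_k/V$ therefore has mean at most $\theta^2$, for some positive $\theta=\theta_\Lambda\to0$. Choose $\zeta$ for which $F(\omega_\zeta)+\Theta/\theta$ does not exceed its mean. Then
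\[
F(\omega_\zeta)+\Theta/\theta\le f_\Lambda(N)+o(1).
\]
By (\ref{coer}) this implies $\tau(\omega_\zeta)\le C$ and $\Theta\le C\theta$. Take $\omega_\Lambda=\omega_\zeta$.
\end{proof}

The converse bound does not use the condition on $\eta(R)$.

\begin{proposition}\label{upper}
Let $\omega_\Lambda$ be lattice triples supported in $B_R$, with $R$ fixed, $\max_k\gamma_k\le C$ and $\rho(\omega_\Lambda)\to\rho'$. If $N/V\to\rho>\rho'$, then
\[
f_\Lambda(N)\le F(\omega_\Lambda)+\big((R+1)^2+K\rho\big)(\rho-\rho')+o(1).
\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the Gaussian state of Lemma \ref{entropy}. The covariances of the $N_k$ and of the $A_k$ vanish unless $k'=\pm k$. By Wick's theorem they are otherwise at most $C(1+V|z_k|^2+V|z_{-k}|^2)$. So the free energy of $\Gamma$ is $VF(\omega_\Lambda)+O(1)$, and $N_\Lambda$ has variance $O(V)$.

Let $\Gamma_j$ be the normalised $j$-particle block of $\Gamma$ and $\pi_j$ its weight. The entropy of the distribution $(\pi_j)$ is at most $g(\av{N_\Lambda})=O(\ln V)$. Removing the off-diagonal blocks does not decrease the entropy or change the energy. Hence
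\[
\sum_j\pi_j\big(\Tr\Gamma_jH_\Lambda-S(\Gamma_j)/\beta\big)\le VF(\omega_\Lambda)+O(\ln V).
\]
By (\ref{low}) and Lemma \ref{entropy} each bracket is at least $-C(V+j^2/V)$. Also, $j/V\to\rho'$ in mean square, and $F(\omega_\Lambda)$ is bounded. So for some $j=(\rho'+o(1))V$ the bracket is at most $VF(\omega_\Lambda)+o(V)$.

Add to $\Gamma_j$ exactly $N-j$ particles in a mode $k$ with $R<|k|\le R+1$. The entropy is unchanged. The pairing energy is also unchanged, because the mode $-k$ is empty. The remaining energy increases by at most $(N-j)((R+1)^2+KN/V)$.
\end{proof}

\section{The Second Approximation}\label{second}

We now assume (A) and (B). The \textit{cell} of $k\in\Lambda^*$ is $k+(-\pi/L,\pi/L)^\nu$. Its $\bar dk$-measure is $1/V$. The discontinuous part of $W$ contributes to $2F$ the sum
\begin{equation}\label{diag}
\sum_k\big\{W_1(k)\,m(\{k\})^2+W_2(k)\,m(\{k\})m(\{-k\})\big\}+w\,m(\{0\})^2 .
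\end{equation}
For a triple, $m(\{k\})=|z_k|^2$. For a lattice triple, replacing $m(\{k\})$ by $|z_k|^2$ changes (\ref{diag}) by at most $C\rho\max_k\gamma_k/V$.

\begin{lemma}\label{cont}
(i) For every triple $\omega$ there are lattice triples $\omega_\Lambda$ as in Proposition \ref{upper}, with $\rho(\omega_\Lambda)=\rho(\omega)$ and $F(\omega_\Lambda)\le F(\omega)+o(1)$.

(ii) For the $\omega_\Lambda$ of Proposition \ref{lower} there are triples $\omega'_\Lambda$ with the same density, with $\tau(\omega_\Lambda')\le C$, and with $F(\omega'_\Lambda)\le F(\omega_\Lambda)+o(1)$.
\end{lemma}

\begin{proof}
(i) Let $\gamma_k,\alpha_k$ be the averages of $\gamma,\alpha$ over the cells. Move the points of the support of $z$ to nearest lattice points, respecting the reflection $k\mapsto-k$. By convexity this is a lattice triple, and by Jensen's inequality its entropy is at least $s(\omega)$. Its measures converge weakly to $m$ and $n$, with bounded supports and total variations. So the terms with $\eps$, $W_0$ and $U$ converge. The term (\ref{diag}) converges because $\gamma$ is bounded.

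(ii) Keep $z$, and let $\gamma,\alpha$ take the constant values $\gamma_k,\alpha_k$ on the cell of $k$. Denote the new measures by $m',n'$. The density and the entropy are unchanged, $\tau$ changes by $O(L^{-2})$, and (\ref{diag}) changes by $o(1)$. Mass is moved by $O(1/L)$, and the mass outside a ball of radius $R$ is $O(R^{-2})$. So the $W_0$ term changes by $o(1)$.

Next fix $R$, and let $B$ be the union of the cells centred in $B_R$. Uniform continuity on compact sets and the first bound in (\ref{tail2}) give $\|\one_B(n'-n)\|_{U_\pm}\to0$. The second bound in (\ref{tail2}) gives
\[
\limsup_\Lambda\|n'-n\|_{U_\pm}\le C\delta(R-1)^{1/2}.
\]
Since $R$ is arbitrary and $\|n\|_{U_\pm}\le C$, the $U_\pm$ terms change by $o(1)$.

Finally let $\check n(x)=\int e^{ikx}n(dk)$, so that $\|n\|_{\hat\chi}=\|\check n\|_{L^2(\chi)}$. This norm is bounded, because $F(\omega_\Lambda)\le C$ and all other terms of $F$ are bounded below. Let $n_z=\sum z_kz_{-k}\delta_k$. Then
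\[
\check n'=\psi_L\check n+(1-\psi_L)\check n_z,\qquad\psi_L(x)=\prod_{i=1}^\nu\frac{\sin(\pi x_i/L)}{\pi x_i/L}.
\]
We have $|\psi_L|\le1$, $\psi_L\to1$ pointwise, and $|\check n_z|\le\bar\rho$. By dominated convergence, $\|n'\|_{\hat\chi}\le\|n\|_{\hat\chi}+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We can adjust the density of a triple $\omega$ in two ways. To increase it, add an amplitude at a point $k$ with $0<|k|\le1$ and $z_{\pm k}=0$. This leaves $n$ unchanged and raises $F$ by at most a constant times the added mass. To decrease it, use $\theta\omega:=(\theta\gamma,\theta\alpha,\sqrt\theta z)$ with $0\le\theta\le1$. The interaction energy is multiplied by $\theta^2$, and $s(\theta\omega)\ge\theta s(\omega)$. By (\ref{coer}) and Lemma \ref{entropy}(ii), $F(\theta\omega)\le F(\omega)+C(1-\theta)$. Thus for fixed $\rho>0$,
\begin{equation}\label{lip}
f(\rho)\le F(\omega)+C|\rho-\rho(\omega)|,
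\end{equation}
uniformly over triples with bounded $\tau(\omega)$ and $\rho(\omega)$.

(i) Proposition \ref{lower}, Lemma \ref{cont}(ii) and (\ref{lip}) give $\liminf_\Lambda f_\Lambda(N)\ge f(\rho)$. Conversely, let $\rho(\omega)=\rho$. Apply Lemma \ref{cont}(i) and Proposition \ref{upper} to $\theta\omega$, and let $\theta\uparrow1$. This gives $\limsup_\Lambda f_\Lambda(N)\le F(\omega)$.

(ii) The lower bound follows from (i), since $p_\Lambda(\mu)\ge\mu N/V-f_\Lambda(N)$ for every $N\ge0$. For the upper bound let $\beta<\infty$. The terms with $N>\bar\rho V$ in the partition function sum to at most $\exp\{\beta V(p_\Lambda(\mu')-(\mu'-\mu)\bar\rho)\}$. This is at most $1$ if $\bar\rho$ is large. Hence
\begin{equation}\label{max}
p_\Lambda(\mu)=\max_{N\le\bar\rho V}\{\mu N/V-f_\Lambda(N)\}+o(1),
\end{equation}
and the same is true for $\beta=\infty$. Apply Proposition \ref{lower} and Lemma \ref{cont}(ii) to a maximising $N$. We obtain $p_\Lambda(\mu)\le\mu\rho(\omega_\Lambda')-F(\omega_\Lambda')+o(1)$.
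\end{proof}

\section{Pair Potentials}\label{secpot}

\begin{proof}[Proof of Theorem \ref{pot}]
(i) Take $U_+=0$ and $U_-=\hat\phi_-(k-k')$. Condition (B) is clear from (\ref{Wphi}). Let $\phi_-^{\rm per}$ be the periodisation of $\phi_-$. The left side of (\ref{eta}) is
\[
\frac1V\int_\Lambda\phi_-^{\rm per}(x)\Big|\sum_{|k|>R}y_ke^{ikx}\Big|^2dx\le C\sum_{|k|>R}|y_k|^2 .
\]
So $\eta_\Lambda(R)\le CR^{-2}$ and (A) holds.

The operator $H^\phi_\Lambda$ is the average of the untruncated Hamiltonian over the unitary group generated by the $N_k-N_{-k}$. This group fixes $T_\Lambda$ and $N_\Lambda$. Hence a lower bound $T_\Lambda+cN_\Lambda^2/V-CN_\Lambda$ with $c>0$ is inherited by $H_\Lambda^\phi$, and the pressure is then bounded for every $\mu$.

(ii) Norms and scalar products below are those of $L^2(\phi)$. Let $\omega$ have density $\rho$. Let $m_z,n_z$ be the atomic parts of $m,n$, and put $\rho_z=\sum|z_k|^2$ and $\tau_z=\sum\eps(k)|z_k|^2$. By (\ref{Wphi}),
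\begin{equation}\label{Fphi}
F(\omega)=\tau-s/\beta+\tfrac12\mm_0\rho^2+\tfrac12\|\check m\|^2+\tfrac12\|\check n\|^2-\Sigma(z),
\end{equation}
where
\[
\Sigma(z)=\mm_0|z_0|^4+\tfrac12\sum_{k\ne0}\big\{\mm_0|z_k|^4+(\mm_0+\hat\phi(2k))|z_kz_{-k}|^2\big\}\le\mm_0\rho_z^2 .
\]
Let $z^\circ$ be supported at $0$, with $|z_0^\circ|^2=\rho_z$ and with its phase chosen so that $\Re\av{\check\alpha,(z_0^\circ)^2}=-\rho_z|\int\check\alpha\,d\phi|$. We show that $F(\omega)\ge f^B(\rho)$.

If $\|\check n\|^2\ge2\mm_0\rho^2$, then (\ref{Fphi}) gives $F(\gamma,0,z^\circ)\le F(\omega)$ and we are done. Otherwise $\|\check\alpha\|\le\|\check n\|+\|\check n_z\|\le3\mm_0^{1/2}\rho$. In this case we compare $\omega$ with $\omega^\circ=(\gamma^\circ,\alpha,z^\circ)$, where $\gamma^\circ$ is the even part of $\gamma$. By concavity $s(\omega^\circ)\ge s(\omega)$, and $\tau(\omega)-\tau(\omega^\circ)=\tau_z$. There are three interaction terms to compare.

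The first is the part quartic in $z$,
\begin{equation}\label{I}
I(z)=\tfrac12\sum_{k\ne k'}\hat\phi(k-k')|z_kz_{k'}|^2+\tfrac12\sum_{k\ne\pm k'}\hat\phi(k-k')\overline{z_kz_{-k}}\,z_{k'}z_{-k'} ,
\end{equation}
which vanishes for $z^\circ$. We use $2|z_kz_{-k}z_{k'}z_{-k'}|\le|z_kz_{k'}|^2+|z_{-k}z_{-k'}|^2$ and $|\hat\phi(p)|-\hat\phi(p)\le\mm_2|p|^2$. These give
\[
I(z)\ge-\tfrac12\mm_2\sum_{k,k'}|k-k'|^2|z_kz_{k'}|^2\ge-\mm_2\rho\tau_z .
\]

The second is the exchange term $\frac12\|\check\gamma\|^2+\Re\av{\check\gamma,\check m_z}$. Write $\check\gamma=\gamma_1+i\gamma_2$ and $\check m_z=m_1+im_2$ with real components. Then $|\gamma_1|\le\rho-\rho_z$, $0\le\rho_z-m_1\le|x|^2\tau_z/2$ and $m_2^2\le\rho_z|x|^2\tau_z$. The exchange term of $\omega$ minus that of $\omega^\circ$ is therefore
\[
\int\big\{\tfrac12\gamma_2^2+\gamma_2m_2+\gamma_1(m_1-\rho_z)\big\}d\phi\ge-\tfrac12\mm_2\rho\tau_z .
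\]

The third is the pairing term $\Re\av{\check\alpha,\check n_z}$. Since $n_z$ is even, $|\check n_z(x)-\check n_z(0)|\le|x|^2\tau_z/2$. Also $|\check n_z(0)|\le\rho_z$. So the corresponding difference is at least $-\frac12\tau_z\mm_4^{1/2}\|\check\alpha\|$.

Adding these bounds and using $\mm_2\le(\mm_0\mm_4)^{1/2}$, we get
\[
F(\omega)-F(\omega^\circ)\ge\tau_z\big(1-3\rho(\mm_0\mm_4)^{1/2}\big)\ge0 .
\]

(iii) Take $\gamma=\alpha=0$, $z_0=(\rho/2)^{1/2}$ and $z_{\pm k}=(\rho/4)^{1/2}$. By (\ref{I}),
\[
f(\rho)\le\tfrac12\eps(k)\rho+\big\{\tfrac12\hat\phi(0)+\tfrac12\hat\phi(k)+\tfrac1{16}\hat\phi(2k)\big\}\rho^2\le\tfrac{13}{80}\mm_0\rho^2+O(\rho).
\]
Now let $z$ be supported at $0$, with $|z_0|^2=x\rho$. Then $|\check m|\ge(2x-1)_+\rho$ pointwise. By (\ref{constr}) we can write $\alpha=\alpha_1+\alpha_2$ with $\int|\alpha_1|\dk\le(1-x)\rho$ and $\int|\alpha_2|^2\dk\le\rho$. Since $\phi$ is bounded, $\|\check n\|\ge\mm_0^{1/2}(2x-1)_+\rho-O(\rho^{1/2})$. Also $\tau-s/\beta\ge-C$. Therefore (\ref{Fphi}) gives
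\[
f^B(\rho)\ge\mm_0\rho^2\min_{0\le x\le1}\big\{\tfrac12+(2x-1)_+^2-x^2\big\}-O(\rho^{3/2})=\tfrac16\mm_0\rho^2-O(\rho^{3/2}).
\]
Since $13/80<1/6$, the claim follows.
\end{proof}

\section{Constant Couplings}\label{secconst}

The model (\ref{Hl}) is (\ref{H}) with $W=v$ and $U=-u\bar\lambda(k)\lambda(k')$, plus the term $vN_\Lambda/2V$. At bounded density this term changes $f_\Lambda$ by $O(1/V)$. By the Cauchy--Schwarz inequality, (\ref{decay}) implies (A). We shall use only (\ref{max}) and the results of Sections \ref{stab} and \ref{first}, so $\lambda$ need not be continuous.

Let $\xi>\Delta\ge0$ be even functions. The reversed Cauchy--Schwarz inequality gives
\[
\xi\,(\gamma(k)+\gamma(-k)+1)-2\Delta|\alpha(k)|\ge E\,(r(k)+r(-k)+1).
\]
Also $g(r)/\beta-Er\le-\beta^{-1}\ln(1-e^{-\beta E})$ and $\sum\Delta|z_kz_{-k}|\le\sum\xi|z_k|^2$. So every lattice triple satisfies
\begin{equation}\label{quad}
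\frac s\beta-\int\xi\,dm+\int\Delta\,d|n|\le\frac1V\sum_k\Pi(\xi,\Delta).
\end{equation}
The inequalities involving $\gamma$ and $\alpha$ are equalities when
\begin{equation}\label{opt}
\gamma=\frac\xi{2E}\coth\frac{\beta E}2-\frac12,\qquad|\alpha|=\frac\Delta{2E}\coth\frac{\beta E}2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{const}]
(i) First let $v>u$. Apply Lemma \ref{pair} with $P=\bar\lambda(k)\lambda(k')$, $K=1$, $B=\Lambda^*$ and $h=2|B_R|/V+2\eta_\Lambda(R)\eps/u$. Choosing first $J$ and then $R$ large, we get for any $\delta>0$
\[
Q^*Q\le(1+\delta)N_\Lambda^2+\delta VT_\Lambda+C_\delta VN_\Lambda .
\]
So the model is superstable. Thus (\ref{max}) holds under either hypothesis.

\textit{Upper bound.} Let $\omega_\Lambda$ be given by Proposition \ref{lower} for a maximising $N$ in (\ref{max}). The numbers $q_\Lambda=|\int\lambda\,dn|$ are bounded, by (\ref{tail2}). Pass to a subsequence along which $p_\Lambda(\mu)$ tends to its upper limit and $q_\Lambda\to q$.

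Take $\rho$ with $\sigma(q,\rho)>0$, and $q'>q$ with $\sigma(q',\rho)>0$. We have $\rho(\omega_\Lambda)^2\ge2\rho\,\rho(\omega_\Lambda)-\rho^2$, and eventually $q_\Lambda^2\le q'\int|\lambda|\,d|n|$. Hence by (\ref{quad})
\[
\mu\rho(\omega_\Lambda)-F(\omega_\Lambda)\le\frac1V\sum_k\Pi(\xi,uq'|\lambda|)-\frac{uq_\Lambda^2}2+\frac{v\rho^2}2 .
\]
The Riemann sums converge, because $\xi-E\le\Delta^2/\xi$ and (\ref{decay}) controls their tails. Letting $q'\downarrow q$ gives $\limsup p_\Lambda(\mu)\le p^{(2)}(q,\rho)$. This extends to $\sigma=0$ by monotone convergence.

\textit{Lower bound.} Fix $q\ge0$. For $\sigma>0$ define $\gamma$ and $|\alpha|$ by (\ref{opt}), and choose the phase of $\alpha$ so that $\lambda\alpha\ge0$. Condition (\ref{decay}) implies $\int|\lambda|^2(1+\eps)^{-1}\dk<\infty$. So $(1+\eps)\gamma$, $\lambda\alpha$ and $g(r)$ are integrable.

The function $D(\rho)=\int\gamma\dk$ is continuous and decreasing. Either $\rho=D(\rho)$ somewhere in $\sigma>0$, or $\rho>D(\rho)$ throughout. In both cases we can choose $\rho\ge D(\rho)$ with $\sigma>0$ and $\sigma\cdot(\rho-D(\rho))$ arbitrarily small. Put $z_0=(\rho-D(\rho))^{1/2}$, and $z_k=0$ otherwise. Since $(\int\lambda\,dn)^2\ge2q\int\lambda\,dn-q^2$,
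\[
\mu\rho-F(\gamma,\alpha,z)\ge p^{(2)}(q,\rho)-\sigma z_0^2 .
\]
Restrict $\gamma,\alpha$ to $B_R$. Apply Proposition \ref{upper} with the limit of $N/V$ arbitrarily close to the density of these lattice triples, and then let $R\to\infty$. We obtain $\liminf p_\Lambda(\mu)\ge p^{(2)}(q,\rho)-\sigma z_0^2$, which completes the proof of (i).

(ii) Let $I_R=\int_{|k|\le R}|\lambda|^2(1+\eps)^{-1}\dk$. On $B_R$ take $\alpha=I_R^{-1/2}\bar\lambda/(1+\eps)$, $\gamma=|\alpha|^2$ and $z=0$. Then $\tau+\rho\to1$ and $\int\lambda\,dn\to I_R^{1/2}$. Proposition \ref{upper} gives $\liminf p_\Lambda(\mu)\ge uI_R/2-C$, with $C$ independent of $R$.

(iii) Dropping the non-negative pairing term and using the upper bound above with $U=0$ and $q=0$ gives $\limsup p_\Lambda\le p^{MF}$. For the lower bound use the trial triple above with $q=0$, but move the amplitude $z_0$ to a point with $|k|=2\pi/L$. Then $n=0$.
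\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
Let $\eps_1=(2\pi/L)^2$. For $|x|,|y|<1/4$ let $p_\Lambda(x,y)$ be the pressure of
\[
H(x,y)=H_\Lambda+x\eps_1N_0+y\eps_1\sum_{|k|=2\pi/L}N_k .
\]
Put
\[
P_\Lambda=\frac{\mu^2}{2v}-\frac1{\beta V}\sum_{k\ne0}\ln(1-e^{-\beta\eps(k)}).
\]
For $\mu>v\rho_c$ we have $p^{MF}=p^{(2)}(0,\mu/v)$, so by the Appendix $P_\Lambda=p^{MF}+o(\eps_1)$. We shall prove that
\begin{equation}\label{sec}
\lim_\Lambda\frac{p_\Lambda(x,y)-P_\Lambda}{\eps_1}=-\frac{(1+x+y)\rho_0}2 .
\end{equation}
The functions on the left are convex in $(x,y)$. By Griffiths' lemma their derivatives at the origin also converge, and the theorem follows. Note that $\eps_1V\ge4\pi^2L$, so $\ln V=o(\eps_1V)$. We write
\[
\frac v{2V}N_\Lambda^2-\mu N_\Lambda=\frac v{2V}\Big(N_\Lambda-\frac{\mu V}v\Big)^2-\frac{\mu^2V}{2v}.
\]

\textit{Lower bound in (\ref{sec}).} Fix $J\ge2$ and $k_1$ with $|k_1|=2\pi/L$. We use the following product state. The modes with $2\pi J/L<|k|\le L$ are thermal, with $\gamma_k=(e^{\beta\eps(k)}-1)^{-1}$. The modes $0$ and $\pm k_1$ are coherent, with amplitudes $\sqrt Vz_0$ and $\sqrt Vz_1$. The other modes are empty. We choose $z_0,z_1$ so that
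\[
z_0^2+2\lambda(k_1)z_1^2=0,\qquad\av{N_\Lambda}=\mu V/v .
\]
Since $\lambda(k_1)\to1$, both $|z_0|^2$ and $2|z_1|^2$ tend to $\rho_0/2$.

The coherent modes do not contribute to $\av{Q^*Q}$. So $\av{Q^*Q}$ and the variance of $N_\Lambda$ are at most $C(V+\sum\gamma_k^2)$. For $\nu\ge3$ we have $V^{-1}\sum\gamma_k^2\le C(1+L/J)$. The free energy of the thermal modes differs from that of all modes $k\ne0$ by $O(J^\nu\ln L)$. The Gibbs variational principle now gives
\[
p_\Lambda(x,y)\ge P_\Lambda-\eps_1\big\{(1+x+y)\rho_0/2+C/J+o(1)\big\}.
\]
Here $J$ is arbitrary.

\textit{Upper bound in (\ref{sec}).} Take a state $\Gamma$ with finitely many modes and bounded particle number, whose grand potential is within $1$ of $-Vp_\Lambda(x,y)$. By superstability and Lemma \ref{entropy}, $\av{N_\Lambda}\le CV$.

Measure the zero mode in coherent states. Let $\zeta$ be the outcome and $\Gamma_\zeta$ the conditional state of the other modes. By (\ref{dp}), $\EE S(\Gamma_\zeta)\ge S(\Gamma)-O(\ln V)$. With $Q'=Q-A_0$, anti-normal ordering of the zero mode gives
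\[
\EE|\zeta|^2=\av{N_0}+1,\qquad\av{Q^*Q}\ge\EE\big|\zeta^2+\av{Q'}_\zeta\big|^2-4\av{N_0}-2 .
\]
Fix $\theta$ with $x<\theta<(1+x+y)/2$. Completing squares, we have
\begin{align*}
\frac v{2V}\Big(N_\Lambda-\frac{\mu V}v\Big)^2&\ge-\theta\eps_1\Big(N_\Lambda-\frac{\mu V}v\Big)-C\eps_1^2V,\\
\frac{|u|}{2V}\big|\zeta^2+\av{Q'}_\zeta\big|^2&\ge(\theta-x)\eps_1\big(|\zeta|^2-|\av{Q'}_\zeta|\big)-C\eps_1^2V .
\end{align*}
The zero-mode terms add up to $(\theta-x)\eps_1(\EE|\zeta|^2-\av{N_0})\ge0$. To the other modes we apply Lemma \ref{entropy}(i) and (\ref{quad}), with the sum restricted to $k\ne0$ and with
\[
\xi=\eps(k)+y\eps_1\one_{|k|=2\pi/L}-\theta\eps_1,\qquad\Delta=(\theta-x)\eps_1|\lambda(k)|.
\]
The choice of $\theta$ ensures that $\xi-\Delta\ge c\,\eps(k)$ for some $c>0$. We get
\[
p_\Lambda(x,y)\le\frac{\mu^2}{2v}-\theta\eps_1\frac\mu v+\frac1V\sum_{k\ne0}\Pi(\xi,\Delta)+o(\eps_1).
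\]

By (\ref{decay}) and $\nu\ge3$, the terms $\xi-E\le\Delta^2/\xi$ contribute $O(\eps_1^2)$. Moreover $E\ge c\,\eps(k)$ and $|E-\eps(k)|\le C\eps_1$, and $(E-\eps(k))/\eps_1\to-\theta$ uniformly away from $k=0$. We apply the mean value theorem to $\ln(1-e^{-\beta E})-\ln(1-e^{-\beta\eps})$. The resulting terms are dominated by $C\eps_1(e^{c\beta\eps}-1)^{-1}$, so the modes with $0<|k|<\delta$ contribute $O(\eps_1\delta^{\nu-2})$. It follows that
\[
\frac1V\sum_{k\ne0}\Pi(\xi,\Delta)=-\frac1{\beta V}\sum_{k\ne0}\ln(1-e^{-\beta\eps(k)})+\theta\eps_1\rho_c+o(\eps_1).
\]
Hence $p_\Lambda(x,y)\le P_\Lambda-\theta\eps_1\rho_0+o(\eps_1)$. Letting $\theta\uparrow(1+x+y)/2$ proves (\ref{sec}).
\end{proof}

\section{Discussion}\label{disc}

(a) Suppose that $W$ is continuous. Consider pairs $(m,n)$, where $m$ is a positive measure with $\int(1+\eps)\,dm<\infty$ and $n$ is an even complex measure. Assume that their absolutely continuous parts satisfy (\ref{constr}), and that their singular parts satisfy $|n_s(B)|^2\le m_s(B)m_s(-B)$ for all Borel sets $B$. Define $F$ by (\ref{F}), computing the entropy from the absolutely continuous parts. Then the supremum in Theorem \ref{main}(ii) is unchanged if it is taken over all such pairs.

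Indeed, every triple gives such a pair. Conversely, restrict a pair to a large ball and average it over small cells. Adding the singular parts preserves (\ref{constr}) and does not decrease $r$, and averaging does not decrease the entropy. The energy terms converge as the cells shrink and the ball grows.

(b) The terms (\ref{diag}) depend only on the atoms of $m$. They distinguish macroscopically occupied modes from a generalised condensate, as in the Huang--Yang--Luttinger model \cite{BLP}. That model is the case $U=0$, $W=2a-a\one_{k=k'}$ of (\ref{H}), up to a term linear in $N_\Lambda/V$. For a potential, (\ref{diag}) produces the term $-\hat\phi(0)|z_0|^4$ in (\ref{Fphi}).

(c) The mechanism behind Theorem \ref{rep} can be read off the trial state. A condensate in the zero mode is necessarily paired with itself, which costs an energy of order $V$. The cheapest way to cancel $Q$ is to move half of it to the lowest non-zero modes, with the opposite pair phase. This costs only $\eps_1\rho_0V/2$, so it is not seen in the limiting pressure.

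(d) Two questions are not settled here. First, the potentials in Theorem \ref{pot}(iii) are not of positive type. We do not know whether $f=f^B$ at \textit{all} densities when both $\phi\ge0$ and $\hat\phi\ge0$, which is the setting of \cite{NRS}. By Theorem \ref{main}, this is now a question about the explicit functional (\ref{Fphi}). Second, we have not determined the rate of convergence of the pressure outside the case of Theorem \ref{rep}.

\section*{Appendix: A Riemann Sum}

We show that
\[
\frac1V\sum_{k\ne0}\ln(1-e^{-\beta\eps(k)})=\int\ln(1-e^{-\beta\eps})\dk+O\Big(\frac{\ln L}V\Big).
\]
Expand $-\ln(1-e^{-\beta\eps})=\sum_{j\ge1}e^{-j\beta\eps}/j$. By Poisson summation,
\[
\frac1V\sum_{k\ne0}e^{-j\beta\eps(k)}-\int e^{-j\beta\eps}\dk=(4\pi j\beta)^{-\nu/2}\sum_{l\in\mathbb Z^\nu\setminus\{0\}}e^{-|l|^2L^2/4j\beta}-\frac1V .
\]
For $j\le L^2$ the right side is $O(1/V)$. For $j>L^2$ both terms on the left are $O(j^{-\nu/2})$. Dividing by $j$ and summing gives the claim. For $\nu\ge3$ the error is $o(L^{-2})$.

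\begin{thebibliography}{99}
\bibitem{ZT} D.N. Zubarev and Yu.A. Tserkovnikov, Dokl. Akad. Nauk SSSR {\bf 120} (1958) 991.
\bibitem{GA} M. Girardeau and R. Arnowitt, Phys. Rev. {\bf 113} (1959) 755.
\bibitem{We} G. Wentzel, Phys. Rev. {\bf 120} (1960) 1572.
\bibitem{Lu} M. Luban, Phys. Rev. {\bf 128} (1962) 965.
\bibitem{LSSY} E.H. Lieb, R. Seiringer, J.P. Solovej and J. Yngvason, \textit{The Mathematics of the Bose Gas and its Condensation}, Birkh\"auser, 2005.
\bibitem{Za} V.A. Zagrebnov, Non-conventional dynamical Bose condensation, arXiv:2003.06942.
\bibitem{PZ93} J.V. Pul\'e and V.A. Zagrebnov, A pair Hamiltonian model of a non-ideal boson gas, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 59} (1993) 421--444.
\bibitem{PZ07} J.V. Pul\'e and V.A. Zagrebnov, Proof of the variational principle for a pair Hamiltonian boson model, arXiv:math-ph/0603061.
\bibitem{BLP} M. van den Berg, J.T. Lewis and J.V. Pul\'e, The large deviation principle and some models of an interacting boson gas, Commun. Math. Phys. {\bf 118} (1988) 61--85.
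\bibitem{DLP} T.C. Dorlas, J.T. Lewis and J.V. Pul\'e, The full diagonal model of a Bose gas, Commun. Math. Phys. {\bf 156} (1993) 37.
\bibitem{RW} G.A. Raggio and R.F. Werner, The Gibbs variational principle for inhomogeneous mean-field systems, Helv. Phys. Acta {\bf 64} (1991) 633.
\bibitem{BP} J.-B. Bru and W. de Siqueira Pedra, Non-cooperative equilibria of Fermi systems with long range interactions, Mem. Amer. Math. Soc. {\bf 224} (2013).
\bibitem{CS} R.H. Critchley and A.I. Solomon, A variational approach to superfluidity, J. Stat. Phys. {\bf 14} (1976) 381.
\bibitem{NRS} M. Napi\'orkowski, R. Reuvers and J.P. Solovej, The Bogoliubov free energy functional I and II, arXiv:1511.05935 and arXiv:1511.05953.
\bibitem{BLS} M. van den Berg, J.T. Lewis and P. de Smedt, Condensation in the imperfect boson gas, J. Stat. Phys. {\bf 37} (1984) 697.
\bibitem{BH} F.G.S.L. Brand\~ao and A.W. Harrow, Product-state approximations to quantum states, Commun. Math. Phys. {\bf 342} (2016) 47.
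\bibitem{El} R. Eldan, Taming correlations through entropy-efficient measure decompositions with applications to mean-field approximation, arXiv:1811.11530.
\bibitem{LNR} M. Lewin, P.T. Nam and N. Rougerie, Remarks on the quantum de Finetti theorem for bosonic systems, Appl. Math. Res. Express (2015) 48.
\bibitem{Gi} J. Ginibre, Commun. Math. Phys. {\bf 8} (1968) 26.
\bibitem{LSY} E.H. Lieb, R. Seiringer and J. Yngvason, Justification of $c$-number substitutions in bosonic Hamiltonians, Phys. Rev. Lett. {\bf 94} (2005) 080401.
\bibitem{Li} G. Lindblad, Completely positive maps and entropy inequalities, Commun. Math. Phys. {\bf 40} (1975) 147.
\bibitem{Uh} A. Uhlmann, Commun. Math. Phys. {\bf 54} (1977) 21.
\end{thebibliography}

\end{document}
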